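\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}

\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\del}{\delta}
\newcommand{\eps}{\epsilon}
\newcommand{\La}{\Lambda}
\newcommand{\od}[1]{\langle#1\rangle}
\newcommand{\ev}[1]{\langle\hspace{-2pt}\langle#1\rangle\hspace{-2pt}\rangle}

\begin{document}

\title[Ramsey numbers for many cycles]{The Ramsey numbers\\ for many long cycles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We estimate the Ramsey number for any number of long cycles of mixed parity.
If $s$ of the cycles are odd, the longest of them has length $b$, and the even
cycles have total length $a$, then this number is $2^sa$ for $b\le a$ and
$2^sb^2/(2b-a)$ for $b\ge a$. The relative error is at most an absolute constant
times the share of the longest even cycle in $a$. For $b\ge10a$ we reduce the
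problem to the even case with no asymptotic loss. The main tool is an
asymptotically sharp density version of the Bondy--Erd\H{o}s conjecture.
\end{abstract}

\maketitle

\section{Introduction}

Given graphs $G_1,\dots,G_k$, write $R(G_1,\dots,G_k)$ for the least $N$ such that,
however the edges of $K_N$ are colored with $1,\dots,k$, some color $i$ contains a
copy of $G_i$. We study this number when $k$ is arbitrary and every $G_i$ is a long
cycle. As in~\cite{FL2}, $\ev x$ and $\od x$ are obtained by rounding $x$ down to an
even and to an odd integer, respectively.

Pairs of cycles were settled by Faudree and Schelp~\cite{FS} and by Rosta~\cite{Ros}.
Erd\H{o}s {\em et al.}~\cite{EFRS} treated three and four colors when one cycle is far
longer than the rest. {\L}uczak~\cite{L} proved that $R(C_m,C_m,C_m)=(4+o(1))m$ for odd
$m$, and Figaj and {\L}uczak~\cite{FL1,FL2} used his method to find the asymptotics for
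every triple. Their answer depends on the parities; for instance,
\begin{multline}\label{eq:FL}
R(C_{\ev{\al_1n}},C_{\ev{\al_2n}},C_{\od{\be n}})\\
=\big(\max\{2\al_1+\al_2,\ \al_1+2\al_2,\ \be+(\al_1+\al_2)/2\}+o(1)\big)n .
\end{multline}
Exact results for triples can be found in~\cite{BS,Fer}.

For more colors, most work concerns cycles of a single parity. Jenssen and
Skokan~\cite{JS} showed that the $k$-color Ramsey number of a long odd cycle $C_m$ is
$2^{k-1}(m-1)+1$, as conjectured by Bondy and Erd\H{o}s~\cite{BE}. For even $m$ it is at
least $(k-1+o(1))m$, by a coloring of Sun {\em et al.}~\cite{SYXL}, and at most
$(k-1/2+o(1))m$, by a theorem of Knierim and Su~\cite{KS} (see also~\cite{DJR}).
Ferguson~\cite{Fer} discusses lower bounds for mixed parities. To our knowledge, no
formula has been proposed for arbitrarily many cycles of each parity.

Here we find such a formula. Fix $t,s\ge1$ and positive numbers
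$\al_1,\dots,\al_t$, $\be_1,\dots,\be_s$, and put
$$R(n)=R(C_{\ev{\al_1n}},\dots,C_{\ev{\al_tn}},C_{\od{\be_1n}},\dots,C_{\od{\be_sn}}),$$
$$\sigma=\al_1+\dots+\al_t,\qquad \al=\max_i\al_i,\qquad \be=\max_i\be_i .$$

\begin{thm}\label{thm:main}
Let $\Phi=2\sigma$ if $\be\le\sigma$, and $\Phi=2\be^2/(2\be-\sigma)$ if $\be\ge\sigma$. Then
$$2^{s-1}(\Phi-104\al-o(1))n\le R(n)\le 2^{s-1}(\Phi+o(1))n .$$
\end{thm}

The constant $104$ depends neither on the number of cycles nor on their lengths.
Since $\Phi\ge2\sigma$, the relative error is at most $52\al/\sigma$, which is $52/t$
for even cycles of equal length. For $\be\ge\sigma$ we have
\begin{equation}\label{eq:Phi}
\Phi=\be+\frac\sigma2+\frac{\sigma^2}{4\be-2\sigma}\,.
\end{equation}
The first two terms appear in~\eqref{eq:FL}, but the nonlinear one is invisible for
triples. If an odd cycle dominates, we can dispose of the error term.

\begin{thm}\label{thm:long}\
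\begin{enumerate}
\item[(i)] If $\be\ge10\sigma$, then
$$R(n)=(2^{s-1}+o(1))\,R(C_{\ev{\al_1n}},\dots,C_{\ev{\al_tn}},C_{\ev{\be n}}).$$
\item[(ii)] If $\be\ge(2t+8)\sigma$, then $R(n)=2^{s-1}(\be+\sigma/2+o(1))n$.
\end{enumerate}
\end{thm}

Each theorem limits possible improvements of the other. Suppose that all $\al_i$ are
equal. By Theorem~\ref{thm:main} and~\eqref{eq:Phi}, the formula in (ii) fails for
$\sigma\le\be\le t\sigma/416$, so the threshold in (ii) has the right order. By (ii), for
$\be=(2t+8)\sigma$ the true coefficient is at most $\Phi-\al/38$, so the error term in
Theorem~\ref{thm:main} has the right order too. We stress that for a fixed tuple with
$\be<10\sigma$ we do not determine the limit of $R(n)/n$, and that we do not improve
the bounds of~\cite{KS,SYXL} in the purely even case.

The upper bound in Theorem~\ref{thm:main} comes from the solution of a Tur\'an-type
problem. Let $d_s(N,\ell)$ be the least number of edges that must be removed from $K_N$
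so that the rest can be $s$-colored with no monochromatic $C_\ell$.

\begin{thm}\label{thm:density}
For every $s\ge1$ and $c>0$,
$$\lim_{n\to\infty}\frac{d_s(\lfloor cn\rfloor,\od n)}{n^2}=
\begin{cases}
0&\text{if } c\le2^{s-1},\\
c-2^{s-1}&\text{if } 2^{s-1}\le c\le2^s,\\
c^2/2^{s+1}&\text{if } c\ge2^s.
\end{cases}$$
\end{thm}

The case $s=1$ follows from a theorem of Woodall~\cite{W}. The positivity of the limit
for $c>2^{s-1}$ already implies the asymptotic form of the theorem of Jenssen and Skokan.
We borrow from~\cite{JS} the idea of representing vertices by faces of a cube, but do not
use the results of that paper.

The paper is organized as follows. In Section~\ref{sec:schemes} we use {\L}uczak's method
to replace each color by a simple object which we call a scheme.
Section~\ref{sec:count} contains the key inequality, a lower bound on the number of pairs
missed by $s$ schemes, and the proof of Theorem~\ref{thm:density}.
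Theorems~\ref{thm:main} and~\ref{thm:long} are proved in Sections~\ref{sec:main}
and~\ref{sec:long}.

Graphs are finite and simple, and $o(1)$ refers to $n\to\infty$ with all other parameters
fixed. To {\em double} a colored graph means to take two disjoint copies of it and join
them completely in a new color. The new color is bipartite, and remains so under further
doublings.

\section{Cycles and schemes}\label{sec:schemes}

We use the Regularity Lemma~\cite{Sz} in its standard form. An $\eps$-regular partition of
a graph on $N$ vertices consists of a set $V_0$ with $|V_0|\le\eps N$ and $k$ clusters of
equal size, such that all but at most $\eps\binom k2$ pairs of clusters are $\eps$-regular.
In the {\em $\gamma$-cluster graph}, two clusters are adjacent if they form an $\eps$-regular
pair of density at least $\gamma$. The following fact is the basis of the method
of~\cite{L}; see also the proof of Lemma~3 in~\cite{FL2}.

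\begin{lemma}\label{l:luczak}
Let $\gamma>0$, let $\eps>0$ be small enough in terms of $\gamma$, and let $N$ be large
enough in terms of $\gamma$, $\eps$ and $k$. Let $G$ be a graph on $N$ vertices which has an
$\eps$-regular partition with $k$ clusters, and let $\ell\ge\gamma N$. Suppose that a component
of the $\gamma$-cluster graph, non-bipartite if $\ell$ is odd, has a matching whose clusters
contain at least $\ell+\gamma N$ vertices in total. Then $G$ contains $C_\ell$.\qed
\end{lemma}

We also need a consequence of Tutte's theorem due to Figaj and
{\L}uczak~\cite[Lemma~7]{FL2}.

\begin{lemma}\label{l:tutte}
Suppose that every matching of a $k$-vertex graph saturates fewer than $m$ vertices. Then its
vertices can be split into sets $S$, $T$, $U$ so that $2|S|+|U|<m+\sqrt k$, no edge joins $T$
to $U$, and $T$ induces a graph of maximum degree less than $\sqrt k$.\qed
\end{lemma}

A {\em scheme with bound $b$} on a set $V$ is a partition of $V$ into two possibly empty sets
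$X$, $Y$ and a number of {\em blocks}, together with a weight $w(v)\in\{0,1,2\}$ for each vertex
in a block, such that every block has total weight at most $b$. It {\em covers} a pair $uv$ if
either one of $u,v$ is in $X$ and the other in $Y$, or $u$ and $v$ lie in the same block and
$w(u)+w(v)\ge2$. A scheme is {\em even} if $X=Y=\emptyset$.

A cycle of covered pairs inside a block has length at most $b$, as one sees by summing
$w(u)+w(v)\ge2$ over its edges. So the covered pairs form no odd cycle longer than $b$, and no
cycle longer than $b$ at all if the scheme is even.

If $uv$ is covered inside a block, we define the {\em charge} $f(u,v)$ to be
$w(v)/(w(u)+w(v))$; all other charges are zero. For such a pair
\begin{equation}\label{eq:charge}
f(u,v)+f(v,u)=1\qquad\text{and}\qquad f(u,v)\le w(v)/2 .
\end{equation}
In particular $\sum_vf(u,v)\le b/2$ for every $u$, and an even scheme covers at most $b|V|/2$
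pairs. This is the Erd\H{o}s--Gallai bound~\cite{EG} in our setting.

\begin{lemma}\label{l:clean}
Let $\del>0$, let $N$ be large enough, and let $\ell\ge\del N$. If a graph $G$ on $N$ vertices
contains no $C_\ell$, then a scheme with bound $\ell+\del N$ covers all but at most $\del N^2$
edges of $G$. For even $\ell$ the scheme can be chosen even.
\end{lemma}

\begin{proof}
We may assume $\del<1$. Let $\gamma=\del/4$ and take $\eps\le\gamma$ as in
Lemma~\ref{l:luczak}. Choose an $\eps$-regular partition of $G$ with a bounded number
$k\ge\gamma^{-2}$ of clusters. If $\ell$ is odd, put the two sides of every bipartite component
of the $\gamma$-cluster graph into $X$ and $Y$. Each of the remaining components becomes a block.
Lemma~\ref{l:luczak} bounds the matchings in such a component, so we can apply
Lemma~\ref{l:tutte} to it. Give weight $2$, $0$, $1$ to the vertices in the clusters of $S$, $T$,
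$U$, respectively. The weight of the block is at most
$\ell+\gamma N+(1+\sqrt k)N/k\le\ell+3\gamma N$. Finally, let $V_0$ be a block of weight zero.

An uncovered edge meets $V_0$, or lies inside a cluster, in an irregular pair, in a pair of
density below $\gamma$, or in one of at most $k^{3/2}/2$ edges of the cluster graph spanned by the
sets $T$. There are at most $3\gamma N^2$ such edges.
\end{proof}

Let $M(n)$ be the largest size of a set all of whose pairs can be covered by $t$ even schemes with
bounds $\al_1n,\dots,\al_tn$ together with $s$ schemes with bounds $\be_1n,\dots,\be_sn$. The next
lemma, in which we allow $s=0$, removes the uncovered pairs altogether. A reduction of this kind
for connected matchings is due to Letzter~\cite{Let}.

\begin{lemma}\label{l:RM}
$R(n)=M(n)+o(n)$.
\end{lemma}

\begin{proof}
Recall that $R(n)=\Theta(n)$, by~\cite{CRST}, and fix $0<\eps<1/4$. Consider $t+s$ schemes on at
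most $2R(n)$ vertices, with bounds at least as large as those in the definition of $M(n)$. Merge
two blocks of a scheme whenever their total weight does not exceed its bound. Covered pairs stay
covered, and in the end all blocks of a scheme but one weigh more than half of the bound.

Call two vertices {\em twins} if in each scheme they lie in the same part and have the same weight.
After the merging there are at most $L$ classes of twins, where $L$ depends only on the $\al_i$ and
$\be_i$. Whether a pair is covered depends only on the classes of its ends. By {\em thinning} we
mean keeping $\lfloor(1-\eps)|K|\rfloor$ vertices of every class $K$. This multiplies the weight of
each block by at most $1-\eps$.

First take a set of $N=\min\{M(n),2R(n)\}$ vertices covered as in the definition of $M(n)$, and thin
it. Color each pair by a scheme which covers it. For large $n$ none of the forbidden cycles appears,
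so $R(n)>(1-\eps)N-L$. Hence $N=M(n)$, and $R(n)>(1-\eps)M(n)-L$.

Conversely, let $N=R(n)-1$ and take a coloring of $K_N$ without the forbidden cycles. Apply
Lemma~\ref{l:clean} with a small $\del$ to each color, and merge blocks as above. At most
$(t+s)\del N^2$ pairs are uncovered. Discard the classes with fewer than $\eps N/L$ vertices. If
$(t+s)\del<\eps^2/(3L^2)$, then inside each remaining class, and between any two of them, some pair
is covered. Therefore all remaining pairs are covered. If $\del$ is small enough, thinning brings the
bounds down to $\al_in$ and $\be_in$. Thus $M(n)\ge(1-2\eps)N-L$.
\end{proof}

\section{Two counting results}\label{sec:count}

In this section we estimate how many pairs $s$ schemes must leave uncovered. We begin with an
elementary inequality, which will be applied to the blocks of a single scheme.

\begin{lemma}\label{l:one}
For $p=1,\dots,r$, let $\tau_p\ge0$, $0\le y_p\le1/2$, $b_p=1-2y_p$, and
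\begin{equation}\label{eq:ep}
2e_p\le\min\big\{\tau_p^2,\ b_p\tau_p,\ \max\{b_p^2,\ b_p\tau_p-b_p^2/4\}\big\}.
\end{equation}
If $\tau=\sum_p\tau_p\ge1$ and $y\ge\sum_py_p$, then
$$2\sum_p(e_p+\tau_py_p)\le\tau-(\tau-1)(2-\tau-2y).$$
\end{lemma}

\begin{proof}
We may assume that $y=\sum_py_p$. Put $\eta=2-\tau-2y$ and $d_p=b_p\tau_p-2e_p\ge0$. We have to show
that $\sum_pd_p\ge(\tau-1)\eta$, so suppose that $\eta>0$. Let $\theta_p=\tau_p+2y_p$, and let
$\theta_1$ be the largest of these numbers. Then
$$\sum_p\theta_p=2-\eta\qquad\text{and}\qquad d_p\ge\tau_p(b_p-\tau_p)=\tau_p(1-\theta_p).$$
If $\theta_1\le1-\eta$, then $\sum_pd_p\ge\tau\eta$ and we are done. So let
$\xi=\theta_1-1+\eta>0$. Since $\sum_{p\ne1}\theta_p=1-\xi$, we have
\begin{equation}\label{eq:rest}
\tau-\tau_1\le1\qquad\text{and}\qquad\sum_{p\ne1}d_p\ge(\tau-\tau_1)\xi .
\end{equation}

\medskip
{\sl Case 1.} $\theta_1\le1$.
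\smallskip

Here $\xi\le\eta$, and both $\tau_1$ and $\tau-\tau_1$ are at most $1$. Hence both are at least
$\tau-1$, and
$$\sum_pd_p\ge\tau_1(\eta-\xi)+(\tau-\tau_1)\xi\ge(\tau-1)\eta .$$

\medskip
{\sl Case 2.} $\theta_1>1$.
\smallskip

Now $\xi>\eta$. Note also that $b_1\ge1-2y=\eta+(\tau-1)$. By~\eqref{eq:ep}, either
$d_1\ge b_1^2/4\ge(\tau-1)\eta$, or
$$d_1\ge b_1(\tau_1-b_1)=b_1(\theta_1-1)\ge\eta(\tau_1-1).$$
In the latter case \eqref{eq:rest} supplies the missing $\eta(\tau-\tau_1)$.
\end{proof}

Suppose now that $s$ schemes are given on a set $V$, the $i$th one with sides $X_i$, $Y_i$. Let
$J(v)$ be the set of those $i$ for which $v$ lies in a block of the $i$th scheme, and let
$j(v)=|J(v)|$. Following~\cite{JS}, we associate with $v$ the face
$$\La(v)=\big\{z\in\{0,1\}^s:\ z_i=0\text{ if }v\in X_i,\ \ z_i=1\text{ if }v\in Y_i\big\}$$
of the cube, which has $2^{j(v)}$ points. If $\La(u)$ and $\La(v)$ are disjoint, then $uv$ is covered.
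Otherwise they share exactly $2^{|J(u)\cap J(v)|}$ points, and $uv$ can be covered only inside a
block.

\begin{lemma}\label{l:key}
If $s$ schemes with bound $b>0$ on a set of $N$ vertices leave $m$ pairs uncovered, then
$$m+N/2\ge b\,(N-2^{s-1}b).$$
\end{lemma}

\begin{proof}
Give every vertex mass $1/b$. In this proof all sums over vertices are taken with respect to this
mass, so each block has weight at most~$1$. A sum over pairs is half of the sum over ordered pairs,
including the pairs $(v,v)$, which we regard as uncovered. Thus $V$ has mass $N/b$, and the uncovered
pairs have mass $(m+N/2)/b^2$. Let $f$ be the sum of the charges of all $s$ schemes, so that
$\sum_vf(u,v)\le j(u)/2$.

For $z\in\{0,1\}^s$ let $V_z=\{v:z\in\La(v)\}$ and
\begin{align*}
F_z&=\sum_{v\in V_z}2^{1-j(v)}-\sum_{\substack{uv\subseteq V_z\\ \text{uncovered}}}2^{1-|J(u)\cap J(v)|},\\
G_z&=\sum_{\substack{u\in V_z\\ j(u)\ge2}}2^{1-j(u)}\Big(1-\sum_{v\in V_z}2^{2-j(v)}f(u,v)\Big).
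\end{align*}
Then
$$\sum_zF_z=2\Big(\frac Nb-\frac{m+N/2}{b^2}\Big).$$
Since $|\La(u)\cap\La(v)|\le2^{j(v)}$, the contribution of a vertex $u$ with $j(u)\ge2$ to
$\sum_zG_z$ is at least
$$2-2^{3-j(u)}\sum_vf(u,v)\ge2-j(u)2^{2-j(u)}\ge0 .$$
Hence the lemma will follow once we show that $F_z+G_z\le1$ for every~$z$.

Fix $z$. Split $V_z$ into the set $U_0$ of vertices with $J(v)=\emptyset$, the sets $U_i$ of vertices
with $J(v)=\{i\}$, where $1\le i\le s$, and the set $U_*$ of vertices with $j(v)\ge2$. Let $x_i$ be
the mass of $U_i$ and $x=x_0+\dots+x_s$. Put $\omega(v)=\min\{1,2^{2-j(v)}\}$ and
$$y=\sum_{v\in U_*}\omega(v),\qquad E_i=\sum_{u\in U_i}\sum_{v\in V_z}f(u,v)\omega(v)\quad(1\le i\le s).$$
The positive terms of $F_z+G_z$ add up to $2x+y-\sum_{i\ge1}x_i$. A pair $uv\subseteq V_z$ is
subtracted with the following coefficient.
\begin{itemize}
\item If $u,v\in U_i$ for some $i\ge1$, it is $1-f(u,v)-f(v,u)$.
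\item For any other pair with $u,v\notin U_*$ it is $2$, since $J(u)\cap J(v)=\emptyset$.
\item If $u\notin U_*$ and $v\in U_*$, it is at least $\omega(v)(1-f(u,v))$. Indeed, it is at least
$1$ for an uncovered pair, and it equals $\omega(v)f(v,u)$ for a covered one.
\item If $u,v\in U_*$, it is at least $2^{3-j(u)-j(v)}=\omega(u)\omega(v)/2$. This comes from $F_z$
for an uncovered pair and from $G_z$ for a covered one.
\end{itemize}
So we subtract at least $x^2+xy+y^2/4-\sum_{i\ge1}(x_i^2/2+E_i)$, and
\begin{equation}\label{eq:cell}
F_z+G_z\le1-\Big(x+\frac y2-1\Big)^2+\sum_{i=1}^s\Delta_i,\qquad
\Delta_i=E_i-x_i+\frac{x_i^2}2 .
\end{equation}
As $E_i\le x_i/2$, we have $\Delta_i\le0$ whenever $x_i\le1$.

Suppose that $x_i>1$, and let $D_1,\dots,D_r$ be the blocks of the $i$th scheme, with weights $w$.
Let $\tau_p$ be the mass of $U_i\cap D_p$, let $e_p$ be the mass of the covered pairs in this set,
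and let
$$y_p=\frac12\sum_{v\in U_*\cap D_p}w(v)\omega(v).$$
Then $\sum_py_p\le y$, the weight of $U_i\cap D_p$ is at most $b_p=1-2y_p$, and
$E_i\le\sum_p(e_p+\tau_py_p)$ by~\eqref{eq:charge}.

We check~\eqref{eq:ep}. The first bound there is trivial, and the second follows
from~\eqref{eq:charge}. For the third, let $q\le b_p/2$ be the mass of the vertices of weight $2$ in
$U_i\cap D_p$. Then
$$2e_p\le(b_p-2q)^2+2q\tau_p-q^2 .$$
The right-hand side is convex in $q$, and its values at $q=0$ and $q=b_p/2$ are $b_p^2$ and
$b_p\tau_p-b_p^2/4$.

Lemma~\ref{l:one} now gives $\Delta_i\le(x_i-1)(x_i-1+y)$. Let $\zeta$ be the sum of $x_i-1$ over all
$i\ge1$ with $x_i>1$. If there is such an $i$, then $\zeta\le x-1$ and
$$\sum_i\Delta_i\le\zeta(\zeta+y)\le(x+y/2-1)^2 .$$
In either case \eqref{eq:cell} yields $F_z+G_z\le1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:density}]
Let $N=\lfloor cn\rfloor$ and $\lambda=\max\{1,c/2^s\}$. Suppose that all but $m$ edges of $K_N$ are
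$s$-colored with no monochromatic $C_{\od n}$. Apply Lemma~\ref{l:clean} with a small $\del$ to each
color, and then Lemma~\ref{l:key} with $b=\lambda n+\del N$. We get
$m+s\del N^2+N/2\ge b(N-2^{s-1}b)$. Since $\del$ is arbitrary,
$$m\ge\big(\lambda(c-2^{s-1}\lambda)-o(1)\big)n^2 .$$
Together with $m\ge0$, this is the required lower bound.

For $c\ge2^s$ it is attained by doubling $s$ times an edgeless graph on $\lceil N/2^s\rceil$ vertices.
For $c<2^s$, split $\lceil N/2^{s-1}\rceil$ vertices into at most two cliques of one color, each with
fewer than $\od n$ vertices and the first as large as possible. Put no edges between them, and double
$s-1$ times. In both cases the $O(1)$ surplus vertices are deleted.
\end{proof}

\section{Many cycles: arbitrary lengths}\label{sec:main}

For the lower bound in Theorem~\ref{thm:main} we must use the even colors to fill the gap between the
two cliques in the last construction. We do this with blow-ups of star forests, a device familiar
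from~\cite{SYXL} and from the balanced bipartite problem (see~\cite{BLS}). In our case the sides are
unequal and each color has its own bound.

\begin{lemma}\label{l:stars}
Let $h_1,\dots,h_t$ be positive integers with sum $H$ and maximum $h$. If $b,c$ are positive integers
and $bc/(b+c)\le H-51h$, then the edges of $K_{b,c}$ can be colored with $1,\dots,t$ so that every
component of color $i$ has a vertex cover of size at most $h_i$.
\end{lemma}

\begin{proof}
Reserve $24$ disjoint groups of colors, each with the sum of its $h_i$ in $[h,2h)$. Let $P$ be the sum
of the $h_i$ over the other colors, so that $P>H-48h>3h$. Increasing $b$ and $c$ by less than $2h$
each, we can make them differ from every multiple of $P$ by at least $h$. This increases $bc/(b+c)$ by
less than $2h$, so now
\begin{equation}\label{eq:bc}
bc/(b+c)\le P-h .
\end{equation}
By symmetry we may assume that $c\le b$, and then $c\le2P$.

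Color the integers periodically, with period $P$, so that each period consists of one interval of
length $h_i$ for every unreserved color $i$. Two integers of the same color at distance at most $P-h$
lie in the same interval. Identify the sides $B$ and $C$ of $K_{b,c}$ with $\{0,\dots,b-1\}$ and
$\{0,\dots,c-1\}$. The {\em labels} of $u\in B$ are $u$ and $u+b$, and those of $v\in C$ are $v$ and
$v+c$. The two labels of a vertex have different colors, and we say that the vertex {\em owns} these
colors.

For $u\in B$ and $v\in C$, let $\theta\in[0,1)$ be the fractional part of $v/c-u/b$. If
$\theta c\le P-h$, direct the edge from $u$ to $v$ and put $z=uc/b+\theta c$, which is a label of $v$.
Otherwise $(1-\theta)b\le P-h$ by~\eqref{eq:bc}; then direct the edge from $v$ to $u$ and put
$z=vb/c+(1-\theta)b$, which is a label of $u$. Call the edge {\em exceptional} if its ends own a common
color. Give every other edge the color of its number $z$.

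Each edge of color $i$ is now directed from a vertex which does not own $i$ to one which does. So two
adjacent edges of color $i$ have a common head or a common tail. In the first case their numbers $z$
coincide, and in the second they differ by at most $P-h$. Hence all the numbers $z$ in a component of
color $i$ lie in one interval, and all the heads lie on one side. There are at most $h_i$ of these
heads, and they cover the component.

It remains to color the exceptional edges. Cut $C$ into segments of $h$ consecutive vertices, the last
one possibly shorter. Since $c\le2P$, each of the ranges $[0,c)$ and $[c,2c)$ meets at most three
intervals of a given color. So the owners of this color in $C$ lie in at most $12$ segments, and the
exceptional edges at a vertex $u\in B$ go to at most $24$ segments. Number these segments, separately
for each $u$.

For every $g\le24$, split each segment into parts of size at most $h_i$, where $i$ runs over the $g$th
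reserved group. If $uv$ is exceptional and $v$ lies in the $g$th segment of $u$, give $uv$ the color of
the part which contains $v$ in the $g$th splitting. In a reserved color each vertex of $B$ is joined to
at most one part, so every component is covered by a single part.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We start with the upper bound. Take a set of $N$ vertices covered as in the definition of $M(n)$. The
even schemes cover at most $\sigma nN/2$ pairs. Apply Lemma~\ref{l:key} to the other $s$ schemes with
$b=\max\{\be,\sigma\}n$. We obtain $(\sigma n+1)N/2\ge b(N-2^{s-1}b)$, that is,
$$N\le\frac{2^sb^2}{2b-\sigma n-1}=2^{s-1}(\Phi+o(1))n .$$
The bound on $R(n)$ follows from Lemma~\ref{l:RM}.

For the lower bound assume that $\al_1=\al$ and $\be_1=\be$, and put $h_i=\ev{\al_in}/2-1$. A graph with
a vertex cover of size $h_i$ contains no $C_{\ev{\al_in}}$.

\medskip
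{\sl Case 1.} $\be\le\sigma$.
\smallskip

We adapt the coloring from~\cite{SYXL}. For $2\le i\le t$ take disjoint sets $S_i$, $S_i'$ of size
$h_i$, and use color $1$ inside each $S_i\cup S_i'$. For $2\le i<j\le t$, use color $i$ on the pairs
$(S_i,S_j)$ and $(S_i',S_j')$, and color $j$ on $(S_i,S_j')$ and $(S_i',S_j)$. Components of color $1$
have at most $2h_1$ vertices, and each nontrivial component of color $i\ge2$ is covered by $S_i$ or by
$S_i'$. Doubling $s$ times gives
$$R(n)\ge2^s(\sigma-\al-o(1))n=2^{s-1}(\Phi-2\al-o(1))n .$$

\medskip
{\sl Case 2.} $\be>\sigma$.
\smallskip

Let $\sigma'=\max\{\sigma-52\al,0\}$ and $\gamma=\be\sigma'/(2\be-\sigma')$. Then $\gamma<\be$ and
$\be\gamma/(\be+\gamma)=\sigma'/2$. In the color of $C_{\od{\be_1n}}$ take two disjoint cliques, on
$b=\od{\be n}-1$ and on $c=\lfloor\gamma n\rfloor$ vertices. If $\sigma'>0$ and $n$ is large, then
$$bc/(b+c)\le\sigma'n/2\le\sum_ih_i-51\max_ih_i ,$$
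so Lemma~\ref{l:stars} colors the edges between the cliques without creating a forbidden even cycle. If
$\sigma'=0$, there are no such edges. Doubling $s-1$ times gives
$R(n)\ge2^{s-1}(\be+\gamma-o(1))n$. The function $x\mapsto2\be^2/(2\be-x)$ has derivative at most $2$ on
$[0,\be]$, and so
$$\be+\gamma=\frac{2\be^2}{2\be-\sigma'}\ge\Phi-2(\sigma-\sigma')\ge\Phi-104\al .$$
This proves the lower bound.
\end{proof}

\section{Many cycles: one odd cycle dominant}\label{sec:long}

So far the upper bound has used only the number of pairs covered by the even schemes. To prove
Theorem~\ref{thm:long} we cut out the parts of $V$ where this is wasteful, and recognize each of them as
an instance of the even problem.

\begin{lemma}\label{l:long}
Suppose that all pairs of $V$ are covered by $t$ even schemes with bounds $a_1,\dots,a_t>0$ together with
$s$ schemes with bound $b$. Let $A=1+\sum_ia_i$ and $b\ge9A$. Let $M^*$ be the largest size of a set whose
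pairs can all be covered by $t+1$ even schemes with bounds $a_1,\dots,a_t,b$. Then
$$|V|\le2^{s-1}\max\{M^*,\ b+A/2\}.$$
If in addition $b\ge(2t+4)A$, then $|V|\le2^{s-1}(b+A/2)$.
\end{lemma}

\begin{proof}
Call a pair {\em even} if one of the $t$ even schemes covers it. Let $f_0$ be the sum of their charges,
modified by setting $f_0(u,u)=1/2$. Then $\sum_vf_0(u,v)\le A/2$ for every $u$. Summing this inequality
gives two facts.
\begin{itemize}
\item A set in which all pairs are even has at most $A$ vertices.
\item If all pairs between two disjoint sets are even, then one of the sets has at most $A$ vertices.
\end{itemize}
From now on blocks, weights, $J(v)$ and $\La(v)$ refer to the other $s$ schemes, unless we say otherwise.

For a block $D$ of the $i$th scheme and an edge $e$ of the cube in direction $i$, call the set
$T=\{v\in D:\La(v)=e\}$ a {\em class}. The classes partition the vertices with $j(v)=1$. A class is
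{\em large} if $|T|>b-A$. For a large class put
\begin{align*}
O_T&=\{v\notin D:\La(v)\cap e\ne\emptyset\},\\
Z_T&=\{v\in D\setminus T:\La(v)\cap e\ne\emptyset\}.
\end{align*}
Every $v\in Z_T$ has $e\subseteq\La(v)$ and $j(v)\ge2$.

All pairs between $T$ and $O_T$ are even, so $|O_T|\le A$. In particular $O_T$ contains no large class, and
so the edges $e$ of different large classes are disjoint. Pairs of vertices of weight $0$ in $T$ are even,
so there are at most $A$ such vertices. Hence
\begin{equation}\label{eq:full}
w(T)>b-2A\qquad\text{and}\qquad w(D\setminus T)<2A .
\end{equation}
Thus a block contains at most one large class; if it contains one, we call it {\em full}. More than
$b/2-A>A$ vertices of $T$ have weight at most $1$, and their pairs with the vertices of weight $0$ in $Z_T$
are even. Together with~\eqref{eq:full} this gives $|Z_T|\le3A$.

Consider the even scheme on $T\cup O_T$ with two blocks: $T$ with its present weights, and $O_T$ with all
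weights $1$. It has bound $b$ and covers every pair of $T\cup O_T$ which is not even. Therefore
\begin{equation}\label{eq:piece}
|T\cup O_T|\le M^* .
\end{equation}

If $b\ge(2t+4)A$, we also have
\begin{equation}\label{eq:piece2}
|T\cup O_T|\le b+A/2 .
\end{equation}
To see this, let $Q$ be the set of vertices of weight $1$ in $T$, and let $U$ consist of $O_T$ and the
vertices of weight $0$ in $T$. It suffices to show that $|U|\le A/2$. More than $b-2A$ vertices of $T$ have
positive weight and $w(T)\le b$, so $|Q|>b-4A\ge2tA$. All pairs between $Q$ and $U$ are even, so $|U|\le A$.
Suppose that the $i$th even scheme joins a vertex of $Q$ to more than $a_i/2$ vertices of $U$. In that scheme
the vertex has positive weight, and it lies in one of at most $2A/a_i$ blocks with more than $a_i/2$ vertices
of $U$. So for each $i$ there are at most $2A$ such vertices. Some vertex of $Q$ is of this kind for no $i$,
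and hence $|U|\le\sum_ia_i/2$, as required.

Let $r$ be the number of large classes. Remove from $V$ the sets $T\cup O_T$ for all of them, and call the rest
$V'$. Remove their edges from the cube, leaving a set $\Omega$ of $2^s-2r$ points. In view of~\eqref{eq:piece}
and~\eqref{eq:piece2}, it is enough to prove that
\begin{equation}\label{eq:goal}
|V'|\le|\Omega|\,(b/2+A/4).
\end{equation}

If $u\in V'$ and $\La(u)$ meets the edge of a large class $T$, then $u\in Z_T$. So $\La(u)$ contains this edge,
and the block of $u$ in the corresponding scheme contains $T$. Let $r(u)$ be the number of such edges. They have
different directions, so $r(u)\le j(u)$. Moreover, $r(u)=0$ if $j(u)\le1$, and $r(u)\le1$ if $j(u)=2$, because
the edges are disjoint. Thus the set $\La'(u)=\La(u)\cap\Omega$ has $2^{j(u)}-2r(u)>0$ points. For $u,v\in V'$ put
$$p(u,v)=\frac{|\La'(u)\cap\La'(v)|}{|\La'(u)|\,|\La'(v)|}\le\min\Big\{\frac1{|\La'(u)|},\frac1{|\La'(v)|}\Big\}.$$

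Let $f$ be the sum of $f_0$ and the charges of the $s$ schemes. If $p(u,v)>0$, then $f(u,v)+f(v,u)\ge1$. By the
Cauchy--Schwarz inequality,
\begin{align*}
|V'|^2&\le|\Omega|\sum_{z\in\Omega}\Big(\sum_{u\in V':\,z\in\La'(u)}\frac1{|\La'(u)|}\Big)^2\\
&=|\Omega|\sum_{u,v\in V'}p(u,v)\le|\Omega|\sum_{u\in V'}g(u),
\end{align*}
where $g(u)=2\sum_{v\in V'}f(u,v)p(u,v)$. So \eqref{eq:goal} holds if the average of $g$ is at most $b/2+A/4$.
In the sum $2\sum_{v\in V'}f(u,v)$, the term $f_0$ contributes at most $A$. Each block containing $u$ contributes
at most $b$, and at most $2A$ if it is full, by~\eqref{eq:charge} and~\eqref{eq:full}.

\medskip
{\sl Case 1.} $j(u)=0$ or $j(u)\ge3$.
\smallskip

If $j(u)=0$, then $g(u)\le A$. If $j(u)=3$, then
$$g(u)\le\frac{7A+(3-r(u))b}{8-2r(u)}\le\frac b2 .$$
If $j=j(u)\ge4$, then $|\La'(u)|\ge2^j-2j\ge2j$, and so $g(u)\le b/2+A/8$.

\medskip
{\sl Case 2.} $j(u)=2$.
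\smallskip

If $r(u)=0$, then $g(u)\le(A+2b)/4$. Otherwise the square $\La(u)$ contains the edge $e$ of a large class $T$, and
one block of $u$ is full. Let $v\in V'$ lie in the other block of $u$, with $p(u,v)>0$. Then $\La(v)$ contains a
side of the square perpendicular to $e$, so it meets $e$, and $v\in Z_T$. Hence
$$g(u)\le(A+2A+2|Z_T|)/2\le9A/2\le b/2 .$$

\medskip
{\sl Case 3.} $j(u)=1$.
\smallskip

Let $D$ be the block and $T$ the class of $u$. This class is not large, and it is contained in $V'$. If $D$ is
full, then $g(u)\le3A/2$, so assume that it is not.

We claim that $p(u,v)\le1/4$ for all $v\in(D\cap V')\setminus T$. If $p(u,v)>0$, then $\La(v)$ properly contains
the edge $\La(u)$, so $j(v)\ge2$. If $j(v)\ge3$, then $r(v)\le j(v)-1$, and so $|\La'(v)|\ge4$. If $j(v)=2$, then
$r(v)=0$: the edge of a large class in $\La(v)$ can be neither parallel to $\La(u)$, since $D$ is not full, nor
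perpendicular to it, since $r(u)=0$. This proves the claim.

Let $f_D$ be the charge of the scheme to which $D$ belongs. Since $p(u,v)\le1/2$ for all $v$, the claim gives
$$g(u)\le\frac A2+\frac b4+\frac12\sum_{v\in T}f_D(u,v).$$
The average of the last sum over $u\in T$ is at most $|T|/2\le(b-A)/2$. So the average of $g$ over $T$ is at most
$b/2+A/4$, and \eqref{eq:goal} follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:long}]
Let $a_i=\al_in$ and $b=\be n$, and define $A$ and $M^*$ as in Lemma~\ref{l:long}. By Lemma~\ref{l:RM} we have
$R(n)=M(n)+o(n)$ and
$$R(C_{\ev{\al_1n}},\dots,C_{\ev{\al_tn}},C_{\ev{\be n}})=M^*+o(n).$$
Each doubling can be covered by one new scheme without blocks, so $M(n)\ge2^{s-1}M^*$.

Next, take disjoint sets $B,S_1,\dots,S_t$ of sizes $\lfloor b\rfloor$ and $\lfloor a_i/2\rfloor$. On their union
define $t+1$ even schemes, each with a single block. The $i$th one has weight $2$ on $S_i$, the last one has weight
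$1$ on $B$, and all other weights are zero. These schemes cover all pairs, so $M^*\ge b+A/2-O(1)$.

For large $n$ we have $b\ge9A$ in both parts of the theorem, and $b\ge(2t+4)A$ in part (ii). Hence
Lemma~\ref{l:long} gives $M(n)=2^{s-1}M^*+O(1)$ in (i), and $M(n)=2^{s-1}(b+A/2)+O(1)$ in (ii).
\end{proof}

{\sl Remark.} Let $\mathcal E$ denote the list $C_{\ev{\al_1n}},\dots,C_{\ev{\al_tn}}$. One may ask whether
$$R(n)=(2^{s-1}+o(1))\max\big\{2R(\mathcal E),\ R(\mathcal E,C_{\ev{\be n}})\big\}$$
for all lengths. This is true for triples by~\cite{FL1,FL2}, and for $\be\ge10\sigma$ by Theorem~\ref{thm:long}. The
proof of Theorem~\ref{thm:main} shows that it always holds up to an additive error $O(2^s\al n)$. We do not know
whether that error can be removed in general.

\end{document}
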